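\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RV}{\mathbf{R}^N_{<}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vl}{\boldsymbol{\lambda}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the matrix representation\\[2pt]
of noncolliding Brownian motions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\noindent{\bf Abstract.}
Take a Hermitian matrix whose real parts are Brownian motions and whose
imaginary parts are Brownian bridges of duration $T$. Katori and Tanemura
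proved that its eigenvalues move as Brownian particles conditioned not to
collide during $(0,T]$. Their proof rests on Dyson's theorem on Hermitian
Brownian motion and on a generalized Imhof relation. We give a short proof
which uses neither, and which needs no stochastic calculus and no
differential equation. Its only input from random matrix theory is the
eigenvalue density of a single GUE or GOE matrix. The transition kernel of
the eigenvalues is identified by the fact that a self-adjoint nilpotent
operator is zero. The Harish-Chandra formula is obtained as a corollary.

\section{Introduction}

Dyson \cite{Dys62} discovered that the eigenvalues of Hermitian Brownian
motion form a diffusion process. This diffusion is the system $\mathbf{Y}(t)$
of $N$ Brownian particles conditioned to avoid each other forever (see
\cite{Gra99}). We refer to this identification as Dyson's theorem. Katori and
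Tanemura \cite{KT02,KT03a} studied the temporally inhomogeneous system $\X(t)$
in which collisions are forbidden only up to a time $T$. In \cite{KT03b} they
proved that $\X(t)$ is an eigenvalue process too: one replaces the imaginary
parts of Dyson's matrix by Brownian bridges. Other symmetry classes are
treated in \cite{KT04}.

The proof in \cite{KT03b} writes the two matrix processes as mixtures of the
same matrix bridges. The endpoints are drawn from the Gaussian unitary
ensemble (GUE) in one case and from the Gaussian orthogonal ensemble (GOE) in
the other. The ratio of the two eigenvalue densities is then matched with the
density of $\X$ relative to $\mathbf{Y}$, which is given by a generalization
of Imhof's relation \cite{Imh84}. This comparison is brief because the passage
from matrices to particles is left to Dyson's theorem. That theorem is reached
through an It\^o formula for eigenvalues, adapted from Bru \cite{Bru89}. One
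also needs to know that the eigenvalues do not collide, and that the resulting
singular equation has a unique solution when all particles start at one point.
Another route from particles to matrices goes through the Harish-Chandra
formula \cite{HC57,IZ80}. It was taken in \cite{KT02} for a single time, where
it leads to the two-matrix model of Pandey and Mehta \cite{PM83}. The
correspondence with a multimatrix model at several times was observed in
\cite{NKT03}.

In the present paper we keep only the two eigenvalue densities among these
ingredients. The proof consists of two observations.

First, suppose that the matrix is divided by $\sqrt t$ and read backwards from
time $T$. Then it starts in the GOE and moves by steps
$H\mapsto rH+\sqrt{1-r^2}\,M$, with $M$ an independent GUE matrix.

Second, the effect of one step on the eigenvalues can be found without
differentiating them. The true kernel and the expected determinantal kernel
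are both reversible for the GUE density, and they act in the same way on the
leading term of a symmetric polynomial. Their difference is thus self-adjoint
and nilpotent, so it vanishes (Lemma \ref{lem:step}). Multiplying the kernels
gives the theorem.

The backward decomposition is a standard property of Brownian bridges. Its
one-step form is used in \cite{KT03b} to derive the Harish-Chandra formula,
and a related time inversion appears in \cite{Kat12}. The formula in Lemma
\ref{lem:step} is also known \cite{BH96,Joh01}, and is usually deduced from
the Harish-Chandra formula or from Dyson's theorem. The principle that a
reversible kernel preserving polynomial degrees is governed by its leading
terms is familiar for Markov chains with polynomial eigenfunctions
\cite{DKS08,KZ09}. The eigenfunctions in our case, which we shall not need,
are generalized Hermite polynomials \cite{BF97}. Many proofs of the
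Harish-Chandra formula are surveyed in \cite{McS21}. The closest in spirit to
our argument is the later work of Miglioli \cite{Mig24}, who shows that the
formula is equivalent to the unitarity of multiplication by the Vandermonde
determinant between Segal--Bargmann spaces. What we have not seen elsewhere is
the use of reversibility and leading terms to identify the two kernels, and
the resulting proof of the theorem of \cite{KT03b}.

\section{Preliminaries and Statement of Results}

\subsection{Noncolliding Brownian motions}

Let $\RV=\{\x\in\R^N: x_1<\dots<x_N\}$ and $n=N(N-1)/2$, and put
\[
h(\x)=\prod_{i<j}(x_j-x_i),\qquad \phi(\x)=e^{-|\x|^2/2}.
\]
The polynomial $h$ is antisymmetric and homogeneous of degree $n$. Every
antisymmetric polynomial vanishes on the hyperplanes $x_i=x_j$, and so equals
$h$ times a symmetric polynomial. We use the constants
\[
C_1=(2\pi)^{N/2}\prod_{j=1}^N\Gamma(j),\qquad
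C_2=2^{N/2}\prod_{j=1}^N\Gamma(j/2).
\]
With $G_t(a,b)=(2\pi t)^{-1/2}e^{-(b-a)^2/2t}$, set
\[
f(t,\y|\x)=\det_{1\le i,j\le N}\big[G_t(x_i,y_j)\big],\qquad
\cN(t,\x)=\int_{\RV}f(t,\y|\x)\,d\y ,
\]
and $\cN(0,\x)=1$. These are the transition density and the survival
probability of Brownian motion killed on leaving $\RV$ \cite{KM59}.

Fix $T>0$. As in \cite{KT03a,KT03b}, the noncolliding Brownian motions
$\X(t)$, $t\in[0,T]$, with $\X(0)=\mathbf{0}$ are the continuous Markov
process with transition densities
\begin{align}
g^T(0,\mathbf{0},t,\y)
&=\frac{T^{n/2}\,t^{-N^2/2}}{C_2}\,e^{-|\y|^2/2t}\,h(\y)\,\cN(T-t,\y),
\label{eq:g0}\\
g^T(s,\x,t,\y)
&=f(t-s,\y|\x)\,\frac{\cN(T-t,\y)}{\cN(T-s,\x)},
\label{eq:g}
\end{align}
where $0<s<t\le T$ and $\x,\y\in\RV$.

\subsection{Hermitian matrix-valued processes}

For an $N\times N$ Hermitian matrix $H$, let $\vl(H)$ be the vector of its
eigenvalues in nondecreasing order. It depends continuously on $H$. We write
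$\Lambda_\x=\operatorname{diag}(x_1,\dots,x_N)$. By the \emph{coordinates} of
$H$ we mean the $N^2$ real numbers
\[
H_{ii},\qquad \sqrt2\,\operatorname{Re}H_{ij},\qquad
\sqrt2\,\operatorname{Im}H_{ij}\qquad (i<j).
\]
Their squares add up to $\Tr H^2=|\vl(H)|^2$.

A \emph{GUE matrix} is one whose coordinates are independent standard normal
variables. Its density is proportional to $e^{-\Tr H^2/2}$, so its law is
invariant under unitary conjugation. A \emph{GOE matrix} is the real part of a
GUE matrix. It is classical that the densities of $\vl$ on $\RV$ in these two
ensembles are
\begin{equation}\label{eq:static}
g^{\rm GUE}=h^2\phi/C_1,\qquad g^{\rm GOE}=h\phi/C_2 ,
\end{equation}
where the powers of $h$ are the Jacobians of diagonalization
\cite[Chapter 3]{Meh91}. This is the only result on random matrices that we
quote.

Let $\Xi^T(t)$, $t\in[0,T]$, be the Hermitian matrix-valued process with the
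following independent coordinates. The $\Xi^T_{ii}$ and
$\sqrt2\operatorname{Re}\Xi^T_{ij}$ are standard Brownian motions started at
$0$, and the $\sqrt2\operatorname{Im}\Xi^T_{ij}$ are Brownian bridges from $0$
to $0$ of duration $T$.

\subsection{Results}

We prove Theorem 2.2 of \cite{KT03b}, which reads as follows.

\begin{thm}[Katori--Tanemura]\label{thm:main}
For every $N\ge1$ and $T>0$, the processes $\vl(\Xi^T(t))$ and $\X(t)$,
$t\in[0,T]$, have the same law on $C([0,T],\R^N)$. In particular, the
eigenvalue process is the temporally inhomogeneous diffusion with transition
densities \eqref{eq:g0} and \eqref{eq:g}.
\end{thm}

The proof also yields Corollary 2.3 of \cite{KT03b}. Here $dU$ is the Haar
probability measure on the unitary group $\mathbf{U}(N)$.

\begin{cor}[Harish-Chandra formula]\label{cor:HC}
For $\x,\y\in\RV$ and $\sigma>0$,
\[
\int_{\mathbf{U}(N)}
\exp\Big\{-\frac{\Tr(\Lambda_\x-U^\dagger\Lambda_\y U)^2}{2\sigma^2}\Big\}\,dU
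=\frac{C_1\,\sigma^{N^2}}{h(\x)h(\y)}\,f(\sigma^2,\y|\x).
\]
\end{cor}

\noindent{\bf Remark.}
The two results on which the original proof rests come out of the same
computation. If the bridges in $\Xi^T$ are replaced by Brownian motions, the
only change in Section \ref{sec:proof} is that the last matrix $Z_m$ is GUE
instead of GOE. The joint density \eqref{eq:fddX} is then multiplied by
$C_2\,h(\x_m)/(C_1T^{n/2})$. The product is the joint density of the
$h$-transform $\mathbf{Y}$ of killed Brownian motion, started at $\mathbf{0}$.
This is Dyson's theorem, and the extra factor is the generalized Imhof
relation.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $0<r<1$ put $\sigma=\sqrt{1-r^2}$ and $D_r(\x,\y)=f(\sigma^2,\y|r\x)$.
Since
\[
e^{-a^2/2}\,G_{\sigma^2}(ra,b)
=(2\pi\sigma^2)^{-1/2}\,e^{-(a^2-2rab+b^2)/2\sigma^2}
\]
is symmetric in $a$ and $b$, we have
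\begin{equation}\label{eq:sym}
\phi(\x)D_r(\x,\y)=\phi(\y)D_r(\y,\x).
\end{equation}

\begin{lem}\label{lem:step}
Let $H$ be a fixed Hermitian matrix with $\vl(H)=\x\in\RV$, and let $M$ be a
GUE matrix. Then $\vl(rH+\sigma M)$ has the density
\[
K_r(\x,\y)=\frac{h(\y)}{h(r\x)}\,D_r(\x,\y),\qquad \y\in\RV .
\]
\end{lem}

\begin{proof}
By the unitary invariance of $M$ we may take $H=\Lambda_\x$. Let $\cP_d$ be
the space of real symmetric polynomials in $N$ variables of degree at most
$d$, with $\cP_{-1}=\{0\}$. We identify a polynomial with its restriction to
$\RV$. For $p\in\cP_d$ define
\[
Ap(\x)=E\big[p(\vl(r\Lambda_\x+\sigma M))\big],\qquad
Bp(\x)=\int_{\RV}K_r(\x,\y)\,p(\y)\,d\y .
\]

\smallskip
\noindent(i) \emph{Both $Ap(\x)$ and $Bp(\x)$ equal $p(r\x)$ plus an element
of $\cP_{d-1}$.}

Writing $p$ in terms of the power sums $\sum_i\lambda_i(H)^k=\Tr H^k$, we see
that $p(\vl(H))$ is a polynomial of degree at most $d$ in the coordinates of
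$H$. Expand it at $r\Lambda_\x+\sigma M$. The terms free of $M$ add up to
$p(r\x)$, and the others have degree less than $d$ in $\x$. Moreover $Ap$ is
symmetric, because the law of $M$ is invariant under conjugation by
permutation matrices. This proves the claim for $A$.

For $B$, expand the determinant $D_r$. As $hp$ is antisymmetric, the $N!$
integrals over $\RV$ combine into one integral over $\R^N$:
\[
h(r\x)\,Bp(\x)=\int_{\R^N}(hp)(\y)\prod_{i=1}^N G_{\sigma^2}(rx_i,y_i)\,d\y
=E\big[(hp)(r\x+\sigma\boldsymbol{\xi})\big],
\]
where $\boldsymbol{\xi}$ is a standard normal vector in $\R^N$. The right-hand
side is $(hp)(r\x)$ plus an antisymmetric polynomial of degree less than
$n+d$. Dividing by $h(r\x)=r^nh(\x)$ proves the claim for $B$.

\smallskip
\noindent(ii) \emph{Both $A$ and $B$ are self-adjoint on $\cP_d$ for the inner
product $\langle q,p\rangle=\int_{\RV}q\,p\,g^{\rm GUE}\,d\x$.}

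Let $M'$ be an independent copy of $M$. By \eqref{eq:static} and the unitary
invariance of $M$,
\[
\langle q,Ap\rangle=E\big[q(\vl(M'))\,p(\vl(rM'+\sigma M))\big].
\]
Corresponding coordinates of $M'$ and $rM'+\sigma M$ form independent Gaussian
pairs, each with unit variances and correlation $r$. Exchanging the two
matrices therefore preserves their joint law, and the expectation is symmetric
in $p$ and $q$. The expression
\[
\langle q,Bp\rangle=\frac{1}{C_1r^n}\int_{\RV}\!\int_{\RV}
(hq)(\x)\,(hp)(\y)\,\phi(\x)D_r(\x,\y)\,d\x\,d\y
\]
is symmetric in $p$ and $q$ by \eqref{eq:sym}.

\smallskip
By (i), $A-B$ lowers the degree, so it is nilpotent on the finite-dimensional
space $\cP_d$. By (ii) it is diagonalizable. Hence $A=B$ on every $\cP_d$.

It remains to pass from moments to measures. Let $\nu$ be the law of
$\vl(r\Lambda_\x+\sigma M)$ minus $K_r(\x,\y)\,d\y$. This is a signed measure
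on $\RV$, since a Hermitian matrix with a Lebesgue density almost surely has
distinct eigenvalues. Let $\tilde\nu$ be the sum of its $N!$ images under
permutations of the variables. As $\nu$ annihilates symmetric polynomials,
$\tilde\nu$ annihilates all polynomials. Both terms of $\nu$ have Gaussian
tails, so the power series of $e^{\sqrt{-1}\,\boldsymbol{\theta}\cdot\y}$ may
be integrated term by term, and the Fourier transform of $\tilde\nu$ is zero.
Thus $\tilde\nu$ vanishes, and so does its restriction $\nu$ to $\RV$.
\end{proof}

We now read $\Xi^T$ backwards in time. Each of its coordinates $b$ is a
centred Gaussian process with $E[b(s)b(u)]=s(1-\varepsilon u/T)$ for $s\le u$,
where $\varepsilon=0$ for a Brownian motion and $\varepsilon=1$ for a bridge.
For $0<s<t\le u\le T$, the variable $\eta=b(s)-(s/t)b(t)$ satisfies
\begin{equation}\label{eq:cov}
E[\eta\,b(u)]=0,\qquad E[\eta^2]=E[\eta\,b(s)]=s(1-s/t),
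\end{equation}
for either value of $\varepsilon$.

Fix $0<t_1<\dots<t_m=T$, and put $Z_k=\Xi^T(t_k)/\sqrt{t_k}$ and
$r_k=\sqrt{t_k/t_{k+1}}$. Since the coordinates are independent and Gaussian,
\eqref{eq:cov} says that
\[
Z_k=r_kZ_{k+1}+\sqrt{1-r_k^2}\;M_k,\qquad 1\le k<m,
\]
where $M_k$ is a GUE matrix independent of $(Z_{k+1},\dots,Z_m)$. The bridges
vanish at time $T$, so $Z_m$ is a GOE matrix. Apply Lemma \ref{lem:step}
conditionally on $(Z_{k+1},\dots,Z_m)$, for $k=m-1,\dots,1$ in turn. We find
that $(\vl(Z_1),\dots,\vl(Z_m))$ has the density
\begin{multline}\label{eq:fddZ}
\frac{h(\z_m)\phi(\z_m)}{C_2}
\prod_{k=1}^{m-1}\frac{h(\z_k)}{r_k^n\,h(\z_{k+1})}\,D_{r_k}(\z_{k+1},\z_k)\\
=\frac{(T/t_1)^{n/2}}{C_2}\,h(\z_1)\phi(\z_1)
\prod_{k=1}^{m-1}D_{r_k}(\z_k,\z_{k+1})
\end{multline}
on $(\RV)^m$. For the equality, the factors $h$ and $r_k$ telescope, and
\eqref{eq:sym} moves $\phi$ from $\z_m$ to $\z_1$.

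On the other hand, the factors $\cN$ cancel when we multiply \eqref{eq:g0} and
\eqref{eq:g} along the times $t_1,\dots,t_m$. So $(\X(t_1),\dots,\X(t_m))$ has
the density
\begin{equation}\label{eq:fddX}
\frac{T^{n/2}\,t_1^{-N^2/2}}{C_2}\,e^{-|\x_1|^2/2t_1}\,h(\x_1)
\prod_{k=1}^{m-1}f(t_{k+1}-t_k,\x_{k+1}|\x_k).
\end{equation}
Substitute $\x_k=\sqrt{t_k}\,\z_k$. Since $N^2=N+2n$,
\begin{align*}
t_1^{-N^2/2}\,h(\x_1)\,d\x_1&=t_1^{-n/2}\,h(\z_1)\,d\z_1,\\
f(t_{k+1}-t_k,\x_{k+1}|\x_k)\,d\x_{k+1}&=D_{r_k}(\z_k,\z_{k+1})\,d\z_{k+1},
\end{align*}
and \eqref{eq:fddX} becomes \eqref{eq:fddZ}. Any finite set of positive times
can be enlarged to contain $T$, and both processes start at $\mathbf{0}$.
Hence $\vl(\Xi^T(\cdot))$ and $\X(\cdot)$ have the same finite-dimensional
distributions. Both have continuous paths, so their laws on $C([0,T],\R^N)$
agree. \qed

\subsection{Proof of Corollary \ref{cor:HC}}

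Write $I(\x,\y)$ for the integral in the statement. Both sides of the formula
are unchanged when $\x$, $\y$ and $\sigma$ are multiplied by the same positive
number. We may therefore assume that $\sigma<1$, and put $r=\sqrt{1-\sigma^2}$.

Let $M$ be a GUE matrix. The law of $\Lambda_\x+\sigma M$ has the density
\[
\rho(H)=\exp\Big\{\frac{\Tr H^2-\Tr(\Lambda_\x-H)^2}{2\sigma^2}\Big\}
\]
with respect to the law of $\sigma M$. The latter law is unitarily invariant,
so in computing the distribution of the eigenvalues we may replace $\rho(H)$
by $\int\rho(U^\dagger HU)\,dU$. This average equals
$e^{|\y|^2/2\sigma^2}I(\x,\y)$ when $\vl(H)=\y$. By \eqref{eq:static},
$\vl(\Lambda_\x+\sigma M)$ thus has the density
\[
\frac{h(\y)^2}{C_1\,\sigma^{N^2}}\,I(\x,\y).
\]
By Lemma \ref{lem:step} with $H=\Lambda_\x/r$, it also has the density
$h(\y)f(\sigma^2,\y|\x)/h(\x)$. The two densities are continuous in $\y$, so
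they agree everywhere on $\RV$. \qed

\end{document}
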